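\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Int}{\mathsf{T}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\ang}[2]{\langle #1,#2\rangle}

\title{\textsc{A Short Proof of the Gindikin-Karpelevich and Constant Term Formulas for Brylinski-Deligne Extensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Notations and Terminology}

$F$: a number field containing the group $\mu_n$ of all $n$-th roots of unity or, in Sections 2 and 3, a nonarchimedean completion of one. We fix an embedding $\mu_n\subset\bb C^\times$. A representation is \emph{genuine} if $\mu_n$ acts through it.

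$\cO,\ \varpi,\ q,\ (-,-)_n$: the integers, a uniformizer, the residue cardinality and the Hilbert symbol of a local $F$. The map $\Rec:W_F\to F^\times$ takes geometric Frobenius elements to uniformizers.

$\bb G\supset\bb B=\bb T\bb N$: a split reductive group and a Borel subgroup, with root datum $(X,\Psi,Y,\Psi^\vee)$, simple roots $\Delta$ and Weyl group $W$. We put $\Psi_w=\{\alpha>0:w\alpha<0\}$. We fix a Chevalley system $e_\alpha:\bb G_a\to\bb U_\alpha$, with signs such that $e_\alpha(a)e_{-\alpha}(a^{-1})e_\alpha(a)$ normalizes $\bb T$. Ordinary capitals denote $F$-points.

$\ov{\bb G}$: any central extension of $\bb G$ by $\bb K_2$, with quadratic form $Q$ on $Y$ and bilinear form $B_Q(y,y')=Q(y+y')-Q(y)-Q(y')$. Its $n$-fold local and adelic covers are $\ov G$ and $\ov{\bb G}(\bb A)$. A bar over a subgroup denotes its preimage.

$\ov G^\vee$: the dual group \cite{McN12}. With
\[
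Y_{Q,n}=\{y\in Y:B_Q(y,Y)\subset n\bb Z\},\qquad n_\alpha=\frac{n}{\gcd(n,Q(\alpha^\vee))},\qquad \alpha^\vee_{[n]}=n_\alpha\alpha^\vee,
\]
it has maximal torus $\ov T^\vee=\mathrm{Hom}(Y_{Q,n},\bb C^\times)$, roots $\alpha^\vee_{[n]}$ and coroots $\alpha/n_\alpha$. The root space of $\alpha^\vee_{[n]}$ is written $\mathfrak g^\vee_\alpha$.

\section*{Summary}

F.~Gao proved that constant terms of Eisenstein series on Brylinski-Deligne (BD) covers of split groups are governed by partial $L$-functions of Langlands-Shahidi type. We give a short proof of this theorem, and of the local formulas behind it, for all $\ov{\bb G}$ and $n$. In particular we do not assume $\mu_{2n}\subset F$.

The $L$-group is built from an extension $\cE$ of $Y$ by $F^\times$, and we regard the elements of $\cE$ as functions on $\bb G_m$. The parameter of a genuine character $\chi$ then consists in evaluating these functions and applying $\chi$, so its adjoint eigenvalues can be read off from the definitions. The same functions give the Iwasawa decomposition in rank one, and a single integral over $F$ yields the Gindikin-Karpelevich (GK) formula.

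\section{Introduction}

For a linear group, Langlands \cite{Lan71} computed the constant term of an Eisenstein series in two steps. At an unramified place the intertwining integral is a product over roots, as in the work of Gindikin and Karpelevich \cite{GK62}. The numbers in this product are then recognized as eigenvalues of the Satake parameter on root spaces of the dual group. The second step is immediate for linear groups. For covers it has been the longer of the two, because the $L$-group has no preferred splitting over the Weil group.

\subsection{The GK formula for covering groups}

The product formula was obtained by Kazhdan and Patterson \cite{KP84} for covers of $GL_r$, and by McNamara \cite{McN11,McN16} for general groups when $\mu_{2n}\subset F$. Gao \cite{Gao14} (see also \cite{Gao18}) removed this hypothesis and matched the factors with the $L$-group of Weissman \cite{We18}, in the form described in \cite{GG18}.

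The matching in \cite{Gao14} passes through the classification of BD extensions and an equivalent category of pairs $(D,\eta)$. Two sections attached to a simple root, one in $\ov T$ and one in $\cE$, are each computed in terms of $\eta$. The results are compared, and the comparison is extended to all roots by induction. The product formula itself is proved by factoring the intertwining operator along a reduced word and following the inducing representation through the successive conjugations.

\subsection{Main results}

Let $\bb P=\bb M\bb U$ be the maximal parabolic subgroup attached to $\Delta\setminus\{\beta\}$. Let $\rho_P$ be half the sum of the roots of $\bb U$, let $\beta_P=\rho_P/\ang{\rho_P}{\beta^\vee}$, and let $\delta^s$ be the character $|\beta_P|^s$ of $\bb M(\bb A)$. Let $w$ be the Weyl element with $w(\Delta\setminus\{\beta\})\subset\Delta$ and $w\beta<0$, so that $\Psi_w$ is the set of roots of $\bb U$. Denote by $Ad_1,\dots,Ad_m$ the adjoint representations of ${}^L\ov M$ on the spaces
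\[
V_i=\bigoplus_{\ang{\beta_P}{\alpha^\vee_{[n]}}=n_\beta i}\mathfrak g^\vee_\alpha,\qquad i\geq 1.
\]
For a genuine unitary cuspidal representation $\pi=\bigotimes_v\pi_v$ of $\ov{\bb M}(\bb A)$, let $\Int(w,s,\pi)$ be the standard intertwining operator on the representation induced from $\delta^s\pi$.

\begin{thm}[{Gao \cite[Theorem 5.2.4]{Gao14}}]\label{main}
Let $S$ be a sufficiently large finite set of places. Let $f=\bigotimes_vf_v$, where $f_v$ is the normalized spherical vector for $v\notin S$. Then
\[
\Int(w,s,\pi)f=\prod_{i=1}^m\frac{L^S(n_\beta i s,\pi,Ad_i)}{L^S(1+n_\beta i s,\pi,Ad_i)}\ \bigotimes_{v\notin S}f'_v\otimes\bigotimes_{v\in S}\Int(w,s,\pi_v)f_v,
\]
where $f'_v$ is the normalized spherical vector of the target. The integrals and Euler products converge absolutely for $\mathrm{Re}(s)$ large, and the identity continues meromorphically to $\bb C$.
\end{thm}

Section 2 finds the adjoint eigenvalues (Proposition \ref{eigen}). Section 3 proves the local formula for all standard parabolic subgroups at once (Theorem \ref{local}). Together these recover \cite[Corollary 4.3.4, Theorems 4.4.3 and 4.4.5]{Gao14}. Section 4 takes the product over places.

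We use the definitions of \cite{Gao14} but none of its results. Besides the general theory needed to state the theorem, we quote only the three facts (F1)--(F3) below.

\section{The Brylinski-Deligne extension of $Y$ and the $L$-group}

\subsection{Loops in the covering torus}

Write $\bb G_m=\mathrm{Spec}\,F[\tau^{\pm1}]$, and write $\{-,-\}$ for the Steinberg symbol.

\begin{itemize}
\item[(F1)] \cite[\S3]{BD01} There is $D=\sum_jx_j\otimes x_j'\in X\otimes X$, with $D(y,y)=Q(y)$, such that $\ov{\bb T}$ is $\bb K_2\times\bb T$ with the cocycle $\prod_j\{x_j(t),x_j'(t')\}$. In particular
\[
(1,y(a))\,(1,y'(a'))=\big(\{a,a'\}^{D(y,y')},\,y(a)y'(a')\big).
\]
\item[(F2)] \cite{She79}, \cite[\S3]{BD01} Each section of $\bb K_2$ over $\bb G_m$ is uniquely of the form $\kappa\{b,\tau\}$, with $\kappa\in K_2(F)$ and $b\in F^\times$.
\item[(F3)] \cite[\S11]{BD01}, \cite[Appendix I]{MW95} Each $e_\alpha$ lifts uniquely to a homomorphism $\ov e_\alpha:\bb G_a\to\ov{\bb G}$, and $t\,\ov e_\alpha(x)t^{-1}=\ov e_\alpha(\alpha(t)x)$ for sections $t$ of $\ov{\bb T}$. The cover $\ov G$ splits uniquely over unipotent radicals, which we therefore view as subgroups of $\ov G$.
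\end{itemize}
By (F1), lifts of $y(a)$ and $y'(a')$ have commutator $\{a,a'\}^{B_Q(y,y')}$. So for $y\in Y_{Q,n}$ every lift of $y(a)$ lies in the center $Z(\ov T)$, which thus has finite index in $\ov T$.

The extension $F^\times\to\cE\to Y$ is defined as follows. Take the preimage of $\{y(\tau):y\in Y\}$ in $\ov{\bb T}(F(\!(\tau)\!))$, and push it out by the tame symbol, normalized by $\{b,\tau\}\mapsto b$.

\begin{dfn}
A \emph{loop} over $y\in Y$ is a lift $\ell\in\ov{\bb T}(F[\tau^{\pm1}])$ of $y(\tau)$ such that $\ell(1)=1$. Here $\ell(a)$ denotes the result of substituting for $\tau$ a unit $a$ of $F$ or of $F[\tau^{\pm1}]$.
\end{dfn}

\begin{lm}\label{loops}
The natural homomorphism from the group of loops to $\cE$ is bijective. A loop over $y$ satisfies
\begin{equation}\label{mult}
\ell(a)\,\ell(a')=\{a,a'\}^{Q(y)}\,\ell(aa').
\end{equation}
\end{lm}

\begin{proof}
By (F1) and (F2), the loops over $y$ are the elements $(\{b,\tau\},y(\tau))$ with $b\in F^\times$, and the tame symbol recovers $b$. Formula \eqref{mult} follows from (F1) and the bimultiplicativity of symbols.
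\end{proof}

From now on $\cE$ is the group of loops. Let $\cE_{Q,n}$ be the group of loops over $Y_{Q,n}$ modulo $F^{\times n}$. It is abelian by the commutator formula. For $a\in F^\times$, evaluation at $a$ followed by the Hilbert symbol gives a homomorphism
\[
\mathrm{ev}_a:\cE_{Q,n}\longrightarrow Z(\ov T),\qquad \mathrm{ev}_a(b)=(b,a)_n\quad(b\in F^\times).
\]
For any root $\alpha$, put
\begin{equation}\label{wh}
\ov w_\alpha(a)=\ov e_\alpha(a)\,\ov e_{-\alpha}(a^{-1})\,\ov e_\alpha(a),\qquad
\ov h_\alpha(a)=\ov w_\alpha(a)\,\ov w_\alpha(1)^{-1},\qquad
z_\alpha=\ov h_\alpha(\tau^{n_\alpha}).
\end{equation}
Then $\ov h_\alpha(\tau)$ is a loop over $\alpha^\vee$, and $z_\alpha$ is a loop over $\alpha^\vee_{[n]}$. Since $n$ divides $Q(\alpha^\vee_{[n]})$, formula \eqref{mult} shows that $a\mapsto z_\alpha(a)$ is a homomorphism $F^\times\to Z(\ov T)$. Each genuine character $\chi$ of $Z(\ov T)$ thus gives characters of $F^\times$,
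\[
\chi_\alpha(a)=\chi(z_\alpha(a))=\chi\big(\ov h_\alpha(a^{n_\alpha})\big).
\]

\subsection{The $L$-group}

We recall the definition from \cite[\S2.4]{Gao14}, with its Baer sum written out. Let $E_{\ov T}$ be the set of pairs $(p,a)$, where $a\in F^\times$ and $p:\cE_{Q,n}\to\bb C^\times$ is a character with $p(b)=(b,a)_n$ for $b\in F^\times$. The product is
\[
(p,a)(p',a')=\big(p\,p'\,(a,a')_n^{Q},\ aa'\big),
\]
where $(a,a')_n^Q$ takes a loop over $y$ to $(a,a')_n^{Q(y)}$. This is a character of order at most two, because $B_Q$ is divisible by $n$ on $Y_{Q,n}$. The kernel of $E_{\ov T}\to F^\times$ is $\ov T^\vee$. Put
\[
E_{\ov G}=\{(p,a)\in E_{\ov T}:p(z_\alpha)=1\text{ for all }\alpha\in\Psi\},\qquad
{}^L\ov G=\big(\ov G^\vee\times\Rec^*E_{\ov G}\big)\big/Z(\ov G^\vee),
\]
with the center embedded antidiagonally. (In \cite{Gao14} the $z_\alpha$ are formed in the simply connected group and mapped to $\ov{\bb G}$. The uniqueness in (F3) shows that they are the same elements.)

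For ${}^L\ov G$ to be an extension of $W_F$, one needs the following lemma. It is part of the construction of the $L$-group, and we include the usual argument for completeness.

\begin{lm}\label{onto}
The map $E_{\ov G}\to F^\times$ is surjective.
\end{lm}

\begin{proof}
It suffices to show that $\alpha^\vee_{[n]}\mapsto z_\alpha$ extends to a homomorphism from the root lattice of $\ov G^\vee$ to $\cE_{Q,n}$. Its image then meets $F^\times/F^{\times n}$ trivially, so $(-,a)_n$ extends to a character killing every $z_\alpha$.

By \eqref{mult}, for $c=\pm1$ and $j\in\bb Z$ the loop $\ov w_\gamma(c\tau^{jn_\gamma})\ov w_\gamma(c)^{-1}=\ov h_\gamma(c\tau^{jn_\gamma})\ov h_\gamma(c)^{-1}$ equals $z_\gamma^j$ in $\cE_{Q,n}$. Indeed, they differ by symbols raised to multiples of $n_\gamma Q(\gamma^\vee)$.

Let $x=\ov w_\alpha(1)$ and $j=\ang{\alpha/n_\alpha}{\gamma^\vee_{[n]}}$. Conjugation by $x$ takes $\ov e_{\pm\gamma}(a)$ to $\ov e_{\pm s_\alpha\gamma}(ca)$ for a sign $c$, and hence takes $z_\gamma$ to $z_{s_\alpha\gamma}$ in $\cE_{Q,n}$. By (F3) we also have $z_\gamma xz_\gamma^{-1}=\ov w_\alpha(\tau^{jn_\alpha})$. Computing $z_\gamma xz_\gamma^{-1}x^{-1}$ in these two ways gives $z_{s_\alpha\gamma}=z_\gamma z_\alpha^{-j}$, which matches $(s_\alpha\gamma)^\vee_{[n]}=\gamma^\vee_{[n]}-j\alpha^\vee_{[n]}$. So the homomorphism defined on simple roots has the required value on every root.
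\end{proof}

It follows that $E_{\ov T}=\ov T^\vee E_{\ov G}$. Since $\ov T^\vee\cap E_{\ov G}=Z(\ov G^\vee)$, this embeds ${}^L\ov T=\Rec^*E_{\ov T}$ in ${}^L\ov G$. The $L$-group of a Levi subgroup is then ${}^L\ov M=\ov M^\vee\cdot{}^L\ov T$.

\subsection{The parameter of a character and the adjoint action}

The parameter of a genuine character $\chi$ of $Z(\ov T)$ is
\begin{equation}\label{param}
\rho_\chi:F^\times\to E_{\ov T},\qquad \rho_\chi(a)=(\chi\circ\mathrm{ev}_a,\ a).
\end{equation}
It is a homomorphism by \eqref{mult}, and it pulls back to a splitting $W_F\to{}^L\ov T$. In the coordinates of (F1), $\chi\circ\mathrm{ev}_a$ takes $(\{b,\tau\},y(\tau))$ to $(b,a)_n\,\chi(1,y(a))$. This is the formula that defines the parameter in \cite[\S3.2]{Gao14}.

\begin{prop}\label{eigen}
For every root $\alpha$, the element $\rho_\chi(a)$ acts on $\mathfrak g^\vee_\alpha$ by $\chi_\alpha(a)$.
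\end{prop}

\begin{proof}
Write $\rho_\chi(a)=t\cdot(p,a)$ with $t\in\ov T^\vee$ and $(p,a)\in E_{\ov G}$. The second factor centralizes $\ov G^\vee$, and $p(z_\alpha)=1$. So the eigenvalue is $t(\alpha^\vee_{[n]})=(tp)(z_\alpha)=\chi(z_\alpha(a))$.
\end{proof}

\section{The Gindikin-Karpelevich formula and local $L$-functions}

Suppose that $\ov G$ is unramified: $\gcd(n,q)=1$, and $K=\bb G(\cO)$ has been lifted to a subgroup of $\ov G$. As $\cO$ is $n$-divisible, $e_\alpha|_{\cO}$ has only one lift to a homomorphism. Hence $\ov e_\alpha(\cO)\subset K$, and $\ov w_\alpha(u),\ov h_\alpha(u)\in K$ for $u\in\cO^\times$. Haar measures on $F$ and on unipotent groups give volume one to the integral points.

Let $(\sigma,V)$ be a finite-dimensional genuine representation of $\ov T$ with central character $\chi$, and let $\xi\neq0$ be a vector fixed by $\ov T\cap K$. Then every $\chi_\alpha$ is unramified. Put
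\[
c_\alpha=\frac{1-q^{-1}\chi_\alpha(\varpi)}{1-\chi_\alpha(\varpi)}.
\]

\subsection{Changing the Borel subgroup}

We keep $\sigma$ and $\xi$ fixed. For each Borel subgroup $C=TN_C$ containing $T$, with modular character $\delta_C$, define $f_C:\ov G\to V$ by
\[
f_C(utk)=\delta_C^{1/2}(t)\,\sigma(t)\xi\qquad(u\in N_C,\ t\in\ov T,\ k\in K).
\]

\begin{lm}\label{wall}
Let $\alpha$ be a simple root of $C$, and let $C'=s_\alpha Cs_\alpha^{-1}$. If $|\chi_\alpha(\varpi)|<1$, then
\[
\int_Ff_C(\ov e_{-\alpha}(x)g)\,dx=c_\alpha\,f_{C'}(g),
\]
and the integral converges absolutely.
\end{lm}

\begin{proof}
Both sides are right invariant under $K$ and left invariant under $N_{C'}=(N_C\cap N_{C'})\rtimes U_{-\alpha}$. Replacing $g$ by $tg$ multiplies both by $\delta_C^{1/2}(t)|\alpha(t)|^{-1}\sigma(t)$. So we may take $g=1$.

The region $|x|\le1$ contributes $\xi$. On its complement write $x=a^{-1}$ with $|a|<1$. The definitions \eqref{wh}, rearranged, read
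\[
\ov e_{-\alpha}(a^{-1})=\ov e_\alpha(-a)\cdot\ov h_\alpha(a)\cdot\ov w_\alpha(1)\ov e_\alpha(-a)\ \in\ N_C\,\ov h_\alpha(a)\,K.
\]
So the integrand is $|a|\,\sigma(\ov h_\alpha(a))\xi$, while $dx=|a|^{-2}da$. By \eqref{mult}, the shell $a\in\varpi^k\cO^\times$ contributes
\[
\Big(\int_{\cO^\times}(\varpi,u)_n^{-kQ(\alpha^\vee)}\,du\Big)\,\sigma(\ov h_\alpha(\varpi^k))\xi.
\]
Increasing $k$ by $n_\alpha$ multiplies the norm of the last vector by $|\chi_\alpha(\varpi)|$, which gives absolute convergence. The character $(\varpi,-)_n$ of $\cO^\times$ has order $n$. So the contribution vanishes unless $k=jn_\alpha$, and then it is $(1-q^{-1})\chi_\alpha(\varpi)^j\xi$. Finally, $1+(1-q^{-1})\sum_{j\geq1}\chi_\alpha(\varpi)^j=c_\alpha$.
\end{proof}

Let $N^-$ be opposite to $N$, and let $\Psi_C$ be the set of positive roots that are negative for $C$.

\begin{prop}\label{gk}
If $|\chi_\alpha(\varpi)|<1$ for all $\alpha\in\Psi_C$, then
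\[
\int_{N^-\cap N_C}f_B(ug)\,du=\Big(\prod_{\alpha\in\Psi_C}c_\alpha\Big)f_C(g),
\]
and the integral converges absolutely.
\end{prop}

\begin{proof}
The case $C=B$ is trivial. Otherwise $C$ has a simple root $-\alpha$ with $\alpha>0$. Then $\alpha$ is simple for $C_1=s_\alpha Cs_\alpha^{-1}$, and
\[
\Psi_C=\Psi_{C_1}\sqcup\{\alpha\},\qquad N^-\cap N_C=(N^-\cap N_{C_1})\rtimes U_{-\alpha}.
\]
Integrate over the first factor by induction on $|\Psi_C|$, and over the second by Lemma \ref{wall}.

To justify Fubini's theorem, extend $|\chi|$ to a positive character $\nu$ of $T$. Since $Z(\ov T)$ has finite index, $\|f_B\|$ is bounded by a multiple of the function $f_B$ formed with $n=1$ and $\sigma=\nu$. For that positive function the same induction is valid by Tonelli's theorem. It gives a finite result, because $\nu(\alpha^\vee(\varpi))^{n_\alpha}=|\chi_\alpha(\varpi)|<1$.
\end{proof}

\subsection{The GK coefficient as a ratio of $L$-functions}

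Let $P=MU$ be any standard parabolic subgroup, and put $K_M=K\cap\ov M$. Let $\pi$ be an irreducible genuine representation of $\ov M$ with a $K_M$-fixed vector $\phi\ne0$. By the Satake isomorphism \cite{McN12}, \cite[\S3.2]{Li14}, $\pi$ is the spherical constituent of a principal series. That is, for some $(\sigma,\xi)$ as above, $\pi$ is a quotient of the representation of $\ov M$ generated by $f_{B\cap M}$, with $f_{B\cap M}\mapsto\phi$. By definition, $L(s,\pi,R)$ is the Artin factor of $R\circ\rho_\chi$.

Let $w\in W$ send the simple roots of $M$ into $\Delta$, and let $\ov w\in K$ represent it. Let $P'=M'U'$ be the standard parabolic subgroup with $M'=wMw^{-1}$. The group
\[
N_w^-=N^-\cap w^{-1}Nw=U^-\cap w^{-1}U'w
\]
has roots $-\Psi_w$. It is normalized by $M$, being the intersection of the unipotent radicals of two parabolic subgroups with Levi factor $M$. For the same reason in $\ov G^\vee$, the space $\bigoplus_{\alpha\in\Psi_w}\mathfrak g^\vee_\alpha$ is a representation $Ad_w$ of ${}^L\ov M$. By Proposition \ref{eigen}, inertia acts trivially on it, and
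\begin{equation}\label{Lfactor}
L(s,\pi,Ad_w)=\prod_{\alpha\in\Psi_w}\big(1-q^{-s}\chi_\alpha(\varpi)\big)^{-1}.
\end{equation}
The same holds for any subrepresentation, with the product taken over its roots.

Let ${}^w\pi$ be the representation $m\mapsto\pi(\ov w^{-1}m\ov w)$ of $\ov{M'}$. The intertwining operator between the normalized inductions of $\pi$ and ${}^w\pi$ is the weak integral
\[
\Int(w,\pi)f(g)=\int_{N\cap wN^-w^{-1}}f(\ov w^{-1}ug)\,du=\int_{N_w^-}f(u\ov w^{-1}g)\,du.
\]
Let $f_\pi$ and $f_{{}^w\pi}$ be the $K$-fixed vectors of these inductions with value $\phi$ at $1$.

\begin{thm}\label{local}
If $|\chi_\alpha(\varpi)|<1$ for all $\alpha\in\Psi_w$, then $\Int(w,\pi)f_\pi$ converges absolutely and equals $c\cdot f_{{}^w\pi}$, where
\[
c=\prod_{\alpha\in\Psi_w}\frac{1-q^{-1}\chi(\ov h_\alpha(\varpi^{n_\alpha}))}{1-\chi(\ov h_\alpha(\varpi^{n_\alpha}))}=\frac{L(0,\pi,Ad_w)}{L(1,\pi,Ad_w)}.
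\]
For arbitrary $\chi$ the identity holds by meromorphic continuation in the unramified twists of $\pi$.
\end{thm}

\begin{proof}
The two expressions for $c$ agree by \eqref{Lfactor}. The vector $\Int(w,\pi)f_\pi$ is $K$-fixed, so we need only its value at $1$.

A smooth linear form $\lambda$ on $\pi$ pulls back to a subrepresentation of the principal series of $\ov M$, and extends smoothly to the whole principal series. It is therefore given by integration against a locally constant function $\theta:K_M\to V^*$. Since $\delta_B=\delta_P\delta_{B\cap M}$ on $T$, we get
\[
\lambda(f_\pi(g))=\int_{K_M}\ang{f_B(kg)}{\theta(k)}\,dk\qquad(g\in\ov G).
\]
Now $f_B(ku)=f_B(kuk^{-1})$, and $K_M$ normalizes $N_w^-$ and preserves its measure. So Proposition \ref{gk}, with $C=w^{-1}Bw$, gives absolute convergence and
\[
\int_{N_w^-}\lambda(f_\pi(u))\,du=c\int_{K_M}\ang{\xi}{\theta(k)}\,dk=c\,\lambda(\phi).
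\]
For the last assertion, note that the hypothesis holds after twisting by a large power of $\delta_P$.
\end{proof}

For $P=B$ every $w\in W$ is allowed, and this is the GK formula for principal series. For $P$ maximal and $w$ as in Theorem \ref{main}, we have $Ad_w=\bigoplus_iAd_i$.

\section{Partial $L$-functions and the constant term of Eisenstein series}

We return to the notation of Theorem \ref{main}. We use the following general facts \cite[\S II.1]{MW95}. For $\mathrm{Re}(s)$ large, the integral $\Int(w,s,\pi)f$ converges absolutely and is the tensor product of the local integrals. The constant term along $\bb P'$ of the Eisenstein series formed from $f$ is $\Int(w,s,\pi)f$, with the extra term $f$ when $\bb P'=\bb P$. So Theorem \ref{main} computes this constant term.

Let $S$ contain the archimedean places, and take it so large that the cover, the representation $\pi_v$, the representative of $w$ and the measures are as in Section 3 for all $v\notin S$. The maps ${}^L\ov G_v\to{}^L\ov G$ that come with the global $L$-group are the identity on $\ov G^\vee$. So the global $Ad_i$ restricts to the local one, and by definition $L^S(s,\pi,Ad_i)=\prod_{v\notin S}L(s,\pi_v,Ad_i)$.

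\begin{proof}[Proof of Theorem \ref{main}]
For $v\notin S$ and $\alpha\in\Psi_w$, let $x_{v,\alpha}$ be the number $\chi_\alpha(\varpi)$ attached to $\pi_v$. Put $d_\alpha=\ang{\beta_P}{\alpha^\vee_{[n]}}$, which equals $n_\beta i$ when $\mathfrak g_\alpha^\vee\subset V_i$. Twisting by $\delta^s$ multiplies $x_{v,\alpha}$ by $q_v^{-d_\alpha s}$. By Theorem \ref{local} and \eqref{Lfactor}, for $\mathrm{Re}(s)$ large the local operator takes $f_v$ to $c_v(s)f'_v$, where
\[
c_v(s)=\prod_{\alpha\in\Psi_w}\frac{1-x_{v,\alpha}q_v^{-1-d_\alpha s}}{1-x_{v,\alpha}q_v^{-d_\alpha s}}
=\prod_{i=1}^m\frac{L(n_\beta is,\pi_v,Ad_i)}{L(1+n_\beta is,\pi_v,Ad_i)}.
\]
The product over $v$ gives the stated identity, once we have a half-plane that works for all $v$.

Since $\pi_v$ is unitary, the local integral is dominated by the one for $n=1$ and the trivial representation of $M$. There $x_{v,\alpha}=q_v^{\ang{\rho_M}{\alpha^\vee}}$, with $\rho_M$ half the sum of the positive roots of $M$. By Theorem \ref{local}, the local integral for $\pi_v$ is thus holomorphic on a half-plane $\mathrm{Re}(s)>s_0$ independent of $v$. So $c_v$ has no pole there.

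Put $r=\max_\alpha d_\alpha^{-1}\log_{q_v}|x_{v,\alpha}|$. Some denominator of $c_v$ vanishes at a point with real part $r$, while all zeros of the numerators have real part less than $r$. Hence $r\le s_0$, that is,
\[
|x_{v,\alpha}|\le q_v^{d_\alpha s_0}\qquad(v\notin S,\ \alpha\in\Psi_w).
\]
So the local formulas hold simultaneously for $\mathrm{Re}(s)>s_0$, and the Euler products converge absolutely for $\mathrm{Re}(s)$ large.

Finally, the global operator is meromorphic in $s$ \cite[\S IV.1]{MW95}, and the finitely many local operators at $v\in S$ are meromorphic and not identically zero \cite[\S2]{Li12}. The product of ratios of $L$-functions, and with it the identity, therefore continues to $\bb C$.
\end{proof}

\section{Discussions}

Most of the saving comes from \eqref{param}. The element of $\cE$ that enters the definition of the $L$-group is the loop $z_\alpha$, and the element of $\ov T$ that enters the GK formula is its value $z_\alpha(\varpi)$. Neither has to be computed. This removes the classification of BD extensions of $\bb G$, the category of pairs $(D,\eta)$, the two formulas involving $\eta$, and their comparison root by root \cite[\S2.2, Corollary 2.4.3, Proposition 3.2.3]{Gao14}.

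On the analytic side, $\sigma$ stays fixed while the Borel subgroup moves, so each root arrives with its own factor $c_\alpha$. We need no isomorphisms between conjugate representations of $\ov T$, no multiplicative system of Weyl representatives, and no transport of $\ov h_\alpha$ along a reduced word (compare \cite[\S\S4.2--4.3]{Gao14}). Weyl conjugation of $\ov h_\alpha$ occurs only in Lemma \ref{onto}, which is needed to define the $L$-group at all.

Several ingredients are not new. Brylinski and Deligne already construct $\cE$ from sections over $\bb G_m$ \cite[\S3.10]{BD01}; see also \cite[\S1.2]{We16}. A form of (F2) is also the $K$-theoretic input in \cite{Gao14} and \cite{GG18}, where it serves to express $\ov h_\alpha$ through $\eta$ for simple $\alpha$. Deligne's construction for tori, reported in \cite[\S3.5]{Gao14}, evaluates cocharacters at $a\in F^\times$, though it involves neither $\cE$ nor roots.

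The reduction to rank one is that of \cite{GK62,Lan71}, and indexing intertwining operators by pairs of parabolic subgroups is Harish-Chandra's device (see \cite{Wal03}). The sum over shells in Lemma \ref{wall} is the one in \cite{KP84,McN11,Gao14}. Bounding Satake parameters by means of intertwining operators is in the spirit of \cite{Sha88}. Our contribution is to define the parameter by evaluating loops, and to combine this with the classical devices so that the intermediate constructions listed above are no longer needed.

\end{document}
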